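\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Sharp dispersive estimates on honeycomb and diamond lattices]
{Sharp dispersive estimates for the discrete Schr\"odinger equation on honeycomb and diamond lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Schr\"odinger kernel of the honeycomb lattice, and of the $d$-dimensional diamond lattice with arbitrary hopping amplitudes, is an Abel transform in time of a single product of Bessel functions (Theorem \ref{thm:bessel}). This yields a pointwise bound at every site and, for $d\le6$, the optimal $\ell^r\to\ell^q$ decay exponent for all $r\le q$. For $d\ge7$, band crossings limit the $\ell^1\to\ell^\infty$ decay to exactly $t^{-2}$ (Theorem \ref{thm:main}). For graphene, we determine the size of the flow at distance $\mu$ from the Dirac energy, from above and below, uniformly in $\mu$ and $t$ (Theorem \ref{thm:dirac}). These results contain the dispersion estimates of Hong, Tadano and Yang. As an application, we lower the power needed for small data scattering from $p>3$ to $p>1+\sqrt3$, and we prove that this threshold is optimal for general nonlinearities of order $p$ (Theorem \ref{thm:nls}).
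\end{abstract}

\maketitle

\section{Introduction}

Electrons that are strongly bound to the atoms of a crystal are commonly modeled by a nearest-neighbor hopping operator on a periodic graph. For graphene the graph is the honeycomb lattice. The model goes back to Wallace \cite{Wa}, and it was derived from a continuum Hamiltonian by Fefferman, Lee-Thorp and Weinstein \cite{FLW}. Its two energy bands meet conically at the Dirac points, and their curvature vanishes along curves through these points. Both features affect how fast waves spread. Unlike on $\Z^d$, the dispersion relation is not a sum of functions of one variable.

We show that the variables do separate once the lattice is placed in a cubic lattice of one more dimension. The construction applies equally to strained graphene and to diamond, so we set it up in that generality.

\subsection{Tight-binding model for graphene and diamond}
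Let $d\ge2$ and $N=d+1$. The $d$-dimensional diamond lattice (see, e.g., \cite{AIM}) can be realized as
$$\D:=\big\{n\in\Z^N:\ \sigma(n)\in\{0,1\}\big\},\qquad \sigma=\sigma(n):=n_1+\dots+n_N .$$
Given hopping amplitudes $a_1,\dots,a_N>0$, we define the Hamiltonian and its Schr\"odinger kernel by
$$(Hu)(n):=\sum_{j=1}^Na_j\,u\big(n+(-1)^{\sigma(n)}e_j\big),\qquad K(t,n):=(e^{-itH}\delta_0)(n).$$
The translations $n\mapsto n+m$ with $\sigma(m)=0$ and the reflections $n\mapsto m-n$ with $\sigma(m)=1$ commute with $H$ and act transitively on $\D$. Hence $\|F(H)\|_{\ell^1\to\ell^q}=\|F(H)\delta_0\|_{\ell^q}$ for every continuous function $F$.

For $\theta\in\T^N=(\R/2\pi\Z)^N$, put
$$\omega(\theta):=\sum_{j=1}^Na_je^{i\theta_j},\qquad
\psi^\pm_\theta(n):=\Big(\pm\frac{\omega}{|\omega|}\Big)^{\sigma(n)}e^{-in\cdot\theta}\quad(\omega\ne0).$$
Direct substitution gives $H\psi_\theta^\pm=\pm|\omega|\psi_\theta^\pm$ and $\delta_0=\frac12\sum_\pm\int\psi^\pm_\theta\,d\theta$, where $d\theta$ has total mass one. Therefore
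\begin{equation}\label{eq:spectral}
F(H)\delta_0=\frac12\sum_\pm\int_{\T^N}F(\pm|\omega|)\,\psi^\pm_\theta\,d\theta ,
\end{equation}
first for polynomials and then for all continuous $F$. Both $|\omega|$ and $\psi_\theta^\pm$ are invariant under the diagonal shifts $\theta\mapsto\theta+(\alpha,\dots,\alpha)$. We may thus freeze $\theta_N$ at any value and integrate over $\T^d$.

\begin{remark}
We refer to the case $d=2$, $a_1=a_2=a_3=1$ as \emph{graphene}. Sending $e_1,e_2,e_3$ to the three bond vectors identifies $\D$ with the honeycomb lattice. In the notation of \cite{HTY}, the Laplacian is $\mathbf\Delta=4(H-3)$ and the phase function is $\varphi=|\omega|$. The Dirac points are the zeros of $\omega$.
\end{remark}

\section{Main results}

Our aim is to find the size of $K(t,n)$ and of the associated operator norms. On $\Z^d$, the $\ell^1\to\ell^\infty$ rate $t^{-d/3}$ is due to Stefanov and Kevrekidis \cite{SK}. Mielke and Patz \cite{MP} observed that $\ell^q$ norms of lattice kernels decay faster than interpolation predicts, and used this for nonlinear chains. The triangular lattice and the layered King's grid are treated in \cite{GHJZ,WZ}. For the wave equation on $\Z^d$, whose study was begun by Schultz \cite{Sch}, You and Zhan \cite{YZ} recently obtained the sharp rate in all remaining dimensions.

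The closest work is that of Hong, Tadano and Yang \cite{HTY} on graphene. They conjugate the flow by the Fourier multiplier $\mathbf O$ that diagonalizes it. For the conjugated flow they prove the $\ell^1\to\ell^\infty$ rates $t^{-1}$, $t^{-5/6}$ and $t^{-2/3}$ near frequencies lying on zero, one and two degenerate curves, and $t^{-5/6}$ near a Dirac point \cite[Theorem 2.3]{HTY}. We know of no later improvement of their theorem, and of no earlier sharp estimate for unequal amplitudes or for $d\ge3$.

\subsection{Bessel representation of the flow}
Let $J_m$ be the Bessel function of order $m$, and set
$$B(t,n):=\prod_{j=1}^NJ_{n_j}(a_jt).$$

\begin{theorem}[Bessel representation]\label{thm:bessel}
For $n\in\D$ and $t\in\R$,
\begin{equation}\label{eq:B}
B(t,n)=\int_{\T^N}J_\sigma(t|\omega|)\,\psi_\theta^+(n)\,d\theta
\end{equation}
and
\begin{equation}\label{eq:abel}
\boxed{\quad K(t,n)=(-i)^{\sigma}\,\frac{d}{dt}\int_0^1\frac{y^{1-\sigma}}{\sqrt{1-y^2}}\;t\,B(ty,n)\,dy.\quad}
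\end{equation}
\end{theorem}

\begin{remark}\label{rem:hessian}
$(i)$ For $n=0$, \eqref{eq:B} is Kluyver's formula for planar random flights \cite{Kl}. A link between the Green functions of $\Z^{d+1}$ and of the $d$-dimensional diamond lattice is also known; see Guttmann \cite{Gu}. A different, operational formula for the honeycomb propagator appears in \cite{Sa}. The idea of estimating a lattice kernel through a one-parameter superposition of Bessel products is used in \cite{YZ}, where the dispersion relation is a function of $\sum\cos\xi_j$. That is not so here, and the extra dimension takes the place of this structure.\\
$(ii)$ The extra dimension also explains the factorization of the Hessian found in \cite[Theorem 2.1]{HTY}. Shift $\theta$ diagonally so that $\omega=\omega(\theta)>0$, and let $c_j=a_j\cos\theta_j$. Then $\omega=\sum c_j$ and
$$|\omega(\theta+\xi)|=\omega-\sum a_j\xi_j\sin\theta_j-\frac12\sum c_j\xi_j^2+\frac{(\sum c_j\xi_j)^2}{2\omega}+O(|\xi|^3).$$
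The Hessian in $(\xi_1,\dots,\xi_d)$ thus has determinant $(-1)^dc_1\cdots c_N/\omega$. For graphene, the three degenerate curves are $\{c_j=0\}$.
\end{remark}

\subsection{Dispersion estimates}
Since $K(-t,n)=\overline{K(t,n)}$, we consider positive times. Define
\begin{equation}\label{eq:M}
b_j(t,n):=\bigg(\Big|1-\frac{|n_j|}{a_jt}\Big|+t^{-2/3}\bigg)^{1/2},\qquad
M(t,n):=t^{-d/2}\bigg(\frac{\max_jb_j}{b_1\cdots b_N}\bigg)^{1/2},
\end{equation}
and, for $1\le r\le q\le\infty$,
$$\gamma(r,q):=\min\Big\{\frac13\Big(\frac1r-\frac1q\Big),\ \frac12-\frac1q,\ \frac1r-\frac12\Big\}.$$
Note that $M\le t^{-d/3}$. We call $(r,q)$ \emph{exceptional} if $\frac1r+\frac2q=\frac32$ or $\frac2r+\frac1q=\frac32$.

\begin{theorem}[Sharp dispersion estimates]\label{thm:main}
Let $d\ge2$, $a_1,\dots,a_N>0$ and $t\ge3$.
\begin{enumerate}
\item[$(i)$] For all $n\in\D$, we have $|K(t,n)|\lesssim M(t,n)+t^{-2}$. If $d\le4$, then
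\begin{equation}\label{eq:pointwise}
|K(t,n)|\lesssim M(t,n).
\end{equation}
\item[$(ii)$] If $d\le6$ and $1\le r\le q\le\infty$, then
\begin{equation}\label{eq:rq}
\|e^{-itH}\|_{\ell^r\to\ell^q}\sim t^{-d\gamma(r,q)},
\end{equation}
except that the upper bound carries a factor $(\log t)^{d/4}$ when $(r,q)$ is exceptional. In particular, $\|e^{-itH}\|_{\ell^1\to\ell^\infty}\sim t^{-d/3}$.
\item[$(iii)$] If $d\ge7$ and $2\max_ja_j<\sum_ja_j$, then $\|e^{-itH}\|_{\ell^1\to\ell^\infty}\sim t^{-2}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the known rates]
$(i)$ For graphene, \eqref{eq:pointwise} gives $t^{-1}$ inside the hexagon $\max|n_j|\le t$, $t^{-5/6}$ along its sides and $t^{-2/3}$ at its corners, and it controls the transitions between them. It implies the first three cases of \cite[Theorem 2.3]{HTY}. Indeed, away from the Dirac points, a smooth cut-off times $\mathbf O$ has a rapidly decreasing kernel. By non-stationary phase, only the sites with $n/t$ near $\pm(\sin\theta_j)_j$ matter, where $\theta$ is normalized as in Remark \ref{rem:hessian}. There $b_j\sim1$ unless $c_j=0$. If $k\le2$ of the $c_j$ vanish, then $M\lesssim t^{-1+k/6}$.\\
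$(ii)$ The symbol of $\mathbf O$ is discontinuous, so $\mathbf O$ is unbounded on $\ell^1$ and $\ell^\infty$. For the flow itself, \cite{HTY} gives the upper bound in \eqref{eq:rq} when $q=r'<\infty$. Theorem \ref{thm:main} includes the endpoint and improves the rates off the line of duality. For example, the $\ell^1\to\ell^3$ rate becomes $t^{-1/3}$ instead of $t^{-2/9}$.\\
$(iii)$ Parts $(i)$ and $(ii)$ hold whether the two bands cross, touch or are separated. The condition in $(iii)$ means that they cross, and it holds for equal amplitudes.
\end{remark}

The next theorem refines the fourth case of \cite[Theorem 2.3]{HTY}.

\begin{theorem}[Two-sided estimate near the Dirac points]\label{thm:dirac}
Consider graphene, and let $\eta\in C_c^\infty((\frac12,2))$ be real-valued with $\eta(1)\ne0$. There is $\mu_0>0$ such that, uniformly in $0<\mu\le\mu_0$ and $t\in\R$,
\begin{equation}\label{eq:dirac}
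\big\|\eta(\pm H/\mu)\,e^{-itH}\big\|_{\ell^1\to\ell^\infty}\sim\frac{\mu^2}{(1+\mu|t|)^{1/2}(1+\mu^3|t|)^{1/3}} .
\end{equation}
\end{theorem}

\begin{remark}[Sharpness at the Dirac points]
Thus the flow decays like the continuum massless Dirac flow up to time $\mu^{-3}$, and like $\mu^{1/2}|t|^{-5/6}$ afterwards. Summing over dyadic $\mu$ recovers the bound $|t|^{-5/6}$ of \cite{HTY}. Its optimality was left open in \cite[Remark 2.7]{HTY}, and is confirmed in Section \ref{sec:diraclower}.
\end{remark}

\subsection{Nonlinear application}
On graphene, consider
\begin{equation}\label{eq:nls}
i\partial_tu=Hu+F(t,n,u),\qquad u(0)=u_0,
\end{equation}
where $F$ is continuous and, for some $p>1$,
\begin{equation}\label{eq:F}
F(t,n,0)=0,\qquad|F(t,n,z)-F(t,n,z')|\lesssim(|z|+|z'|)^{p-1}|z-z'|.
\end{equation}
This is a locally Lipschitz ordinary differential equation in $\ell^2$. Its solution is unique and exists as long as its $\ell^2$ norm stays bounded. The equation $i\partial_tu=-\mathbf\Delta u\pm|u|^{p-1}u$ takes this form after a phase rotation and a linear change of time.

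\begin{theorem}[Critical power for small data]\label{thm:nls}
$(i)$ Let $p>1+\sqrt3$. Then there are $r\ge1$ and $\nu$ with
\begin{equation}\label{eq:exponents}
\frac2{p-1}<r<\min\Big\{\frac{2(p-1)}3,\frac{2p}{p+1}\Big\},\qquad\frac1p<\nu<2\gamma(r,pr).
\end{equation}
For any such $r,\nu$, if $\|u_0\|_{\ell^r}$ is small enough (in particular, if $\|u_0\|_{\ell^1}$ is), the solution of \eqref{eq:nls} is global, and there are $u_\pm\in\ell^2$ such that for $\pm t\ge0$,
$$\|u(t)\|_{\ell^{pr}}\lesssim\frac{\|u_0\|_{\ell^r}}{(1+|t|)^{\nu}},\qquad
\|e^{itH}u(t)-u_\pm\|_{\ell^2}\lesssim\frac{\|u_0\|_{\ell^r}^p}{(1+|t|)^{p\nu-1}}.$$
$(ii)$ Let $1<p<1+\sqrt3$ and $F=e^{-it}\,i^{\,n_1-n_2}|u|^p$. For every nonzero $f\in\ell^1$ and all sufficiently small $\epsilon>0$, the solution with $u_0=\epsilon f$ blows up in finite positive time.
\end{theorem}

\begin{remark}
$(i)$ Scattering was proved for $p>3$ in \cite[Theorem 2.12]{HTY}. Since $1+\sqrt3\approx2.73$, the cubic equation is now included, for data small in $\ell^r$ with $r<\frac43$.\\
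$(ii)$ For $F=\pm|u|^{p-1}u$, scattering is conjectured for all $p>\frac52$ in \cite[Remark 2.13]{HTY}. We do not settle the range $\frac52<p\le1+\sqrt3$. Part $(ii)$ shows that the conjecture fails in the class \eqref{eq:F}, so a proof must use more than the size of the nonlinearity.\\
$(iii)$ The proof of $(i)$ follows the scheme of \cite{MP}. That of $(ii)$ uses the test function method, which was applied to Schr\"odinger equations on $\R^d$ in \cite{IW,MS,GMT}. Taking a free wave as a second test function is an idea from semilinear wave equations \cite{YoZ,ISW}. The lattice enters through a test function that travels with a corner of the hexagon.
\end{remark}

\subsection{Notations}
We write $A\lesssim A'$ for $A\le CA'$, and $A\sim A'$ if also $A'\lesssim A$. Constants may depend on $d$, the $a_j$, the exponents and fixed cut-offs, but never on $t$, $n$ or $\mu$. We put $|n|=\sum|n_j|$ and $\|\cdot\|_q=\|\cdot\|_{\ell^q}$. The pairing is $\langle f,g\rangle=\sum_nf(n)\overline{g(n)}$. The variable $n$ is often suppressed.

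\subsection{Organization of the paper}
Theorem \ref{thm:bessel} is proved in Section \ref{sec:bessel} and turned into an inequality in Section \ref{sec:reduction}. Sections \ref{sec:main}, \ref{sec:dirac} and \ref{sec:nls} contain the proofs of Theorems \ref{thm:main}, \ref{thm:dirac} and \ref{thm:nls}. Appendix \ref{sec:app} collects the classical one-dimensional estimates that we use.

\section{Bessel representation: Proof of Theorem \ref{thm:bessel}}\label{sec:bessel}

Bessel's integral $J_m(x)=\frac1{2\pi}\int_0^{2\pi}e^{i(x\sin\alpha-m\alpha)}d\alpha$ gives
$$B(t,n)=\int_{\T^N}e^{it\im\omega(\theta)}e^{-in\cdot\theta}\,d\theta .$$
A diagonal shift by $\alpha$ preserves $d\theta$, multiplies $\omega$ by $e^{i\alpha}$, and multiplies $e^{-in\cdot\theta}$ by $e^{-i\sigma\alpha}$. We average over $\alpha$ and use
$$\frac1{2\pi}\int_0^{2\pi}e^{it|\omega|\sin(\alpha+\arg\omega)}e^{-i\sigma\alpha}\,d\alpha=\Big(\frac\omega{|\omega|}\Big)^\sigma J_\sigma(t|\omega|).$$
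This proves \eqref{eq:B}.

Let $k_\sigma(y)=y^{1-\sigma}(1-y^2)^{-1/2}$. Since $\int_0^1y^{2m+1}(1-y^2)^{-1/2}dy=\frac{4^m(m!)^2}{(2m+1)!}$, termwise integration of the power series of $J_0$ and $J_1$ gives, for $\lambda>0$,
$$\int_0^1k_0(y)\,tJ_0(ty\lambda)\,dy=\frac{\sin t\lambda}\lambda,\qquad
\int_0^1k_1(y)\,tJ_1(ty\lambda)\,dy=\frac{1-\cos t\lambda}\lambda .$$
By \eqref{eq:B}, the right side of \eqref{eq:abel} is therefore $\int\cos(t|\omega|)\psi_\theta^+(n)\,d\theta$ if $\sigma=0$, and $-i\int\sin(t|\omega|)\psi_\theta^+(n)\,d\theta$ if $\sigma=1$. Since $\psi^-_\theta=(-1)^\sigma\psi^+_\theta$, this equals $K(t,n)$ by \eqref{eq:spectral}. \qed

\section{Reduction to products of Bessel functions}\label{sec:reduction}

For $s\ge1$, put $b_*(s)=\max_jb_j(s)$ and
$$\rho_j(s):=s\,b_j(s)^2=\Big|s-\frac{|n_j|}{a_j}\Big|+s^{1/3},\qquad
W(s):=\prod_{j=1}^N(sb_j(s))^{-1/2}=\prod_{j=1}^N(s\rho_j(s))^{-1/4}.$$
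Then $M(t)=(tb_*(t))^{1/2}W(t)$, and Lemma \ref{lem:J} gives
\begin{equation}\label{eq:BW}
|B(s)|\lesssim W(s)\le s^{-N/3},\qquad|\partial_sB(s)|\lesssim b_*(s)W(s).
\end{equation}
Near $y=1$, the transform \eqref{eq:abel} acts like $t^{1/2}$ times half a derivative. It should thus cost a factor $(tb_*)^{1/2}$, which cancels the smallest factor of $W$. The next proposition makes this precise.

\begin{proposition}\label{prop:reduction}
For $t\ge3$ and $n\in\D$, we have $|K(t,n)|\lesssim M+R_1+R_2$, where
$$R_1:=t^{-2}\int_0^{t/2}s\,|B(s,n)|\,ds,\qquad
R_2:=t^{1/2}\int_{t/2}^{t-t^{1/3}}\frac{|B(s,n)|}{(t-s)^{3/2}}\,ds .$$
\end{proposition}

\begin{proof}
By \eqref{eq:abel}, $i^\sigma K=\frac1t\int_0^tk_\sigma(s/t)\,\partial_s(sB)\,ds$. For $0<h<t$, integration by parts on $[0,t-h]$ gives
\begin{equation}\label{eq:parts}
\begin{aligned}
i^\sigma K={}&\frac1t\int_{t-h}^tk_\sigma\Big(\frac st\Big)\partial_s(sB)\,ds+\frac{t-h}t\,k_\sigma\Big(1-\frac ht\Big)B(t-h)\\
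&-\frac1{t^2}\int_0^{t-h}k_\sigma'\Big(\frac st\Big)sB(s)\,ds .
\end{aligned}
\end{equation}
Here $|k_\sigma(y)|\le(1-y)^{-1/2}$ and $|k_\sigma'(y)|=y^\sigma(1-y^2)^{-3/2}\le(1-y)^{-3/2}$.

Choose $h=1/b_*(t)$, so that $h\le t^{1/3}\le t/2$. For $t-t^{1/3}\le s\le t$ we have $\rho_j(s)\sim\rho_j(t)$. Hence \eqref{eq:BW} gives $|B(s)|\lesssim W(t)$ and $|\partial_s(sB)|\lesssim tW(t)/h$ there. The first two terms of \eqref{eq:parts}, and the part of the third with $s\ge t-t^{1/3}$, are consequently $O((t/h)^{1/2}W(t))=O(M)$. The rest of the third term is $O(R_1+R_2)$.
\end{proof}

Distant sites are handled directly. The function $H^k\delta_0$ is supported in $\{|n|\le k\}$ and bounded by $(\sum a_j)^k$. With $C_0=e^2\sum a_j$, the exponential series and $k!\ge(k/e)^k$ give
\begin{equation}\label{eq:outside}
|K(t,n)|\lesssim e^{-|n|}\qquad\text{for }|n|\ge C_0t .
\end{equation}

\section{Dispersion estimates: Proof of Theorem \ref{thm:main}}\label{sec:main}

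\subsection{The pointwise bound}
Recall that $M$ is a product of $d$ of the factors $(tb_j)^{-1/2}$. If $|n|\ge C_0t$, then $M\gtrsim|n|^{-d/2}$, and \eqref{eq:outside} suffices. Let $|n|\le C_0t$, so that $M\gtrsim t^{-d/2}$.

Since $W(s)\le\sum_j(s\rho_j(s))^{-N/4}$ and $|B|\le1$,
$$R_1\lesssim t^{-2}+t^{-2}\sum_j\int_1^ts^{1-\frac N4}\Big(1+\Big|s-\frac{|n_j|}{a_j}\Big|\Big)^{-\frac N4}ds\lesssim
\begin{cases}t^{-3/2},&d=2,\\ t^{-2}\log t,&d=3,\\ t^{-2},&d\ge4.\end{cases}$$
This is $O(M)$ for $d\le4$ and $O(t^{-2})$ otherwise.

If $d\ge6$, then \eqref{eq:BW} gives $R_2\lesssim t^{\frac12-\frac N3-\frac16}=t^{-d/3}\le t^{-2}$. Let $d\le5$, so that $N/4\le3/2$. For $t/2\le s\le t$ we have $\rho_j(t)\le\rho_j(s)+2(t-s)$, whence
$$W(s)\lesssim W(t)\max_j\Big(1+\frac{t-s}{\rho_j(s)}\Big)^{3/2}.$$
Since $b_*\ge t^{-1/3}$, it follows that
$$R_2\lesssim t^{1/2}W(t)\sum_j\int_{t/2}^{t-t^{1/3}}\big((t-s)^{-3/2}+\rho_j(s)^{-3/2}\big)ds\lesssim t^{\frac12-\frac16}W(t)\le M .$$
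This proves $(i)$.

\subsection{Upper bounds for the operator norms}
Let $d\le6$ and $\gamma_q=\gamma(1,q)$, and note that $d\gamma_q\le2$. Put $L_q=(\log t)^{1/4}$ if $q=4$ and $L_q=1$ otherwise. For $1\le s\le t$, comparison with an integral gives
\begin{equation}\label{eq:1d}
\big\|(s\rho_j(s))^{-1/4}\big\|_{\ell^q(|n_j|\le C_0s)}\lesssim s^{-\gamma_q}L_q .
\end{equation}
A site is determined by $\sigma$ and any $d$ of its coordinates, and $M\le\sum_k\prod_{j\ne k}(t\rho_j)^{-1/4}$. Hence $\|M\|_{\ell^q(|n|\le C_0t)}\lesssim t^{-d\gamma_q}L_q^d$.

To estimate $B$, bound its last factor by $C(1+s)^{-1/3}$. For the others, use Lemma \ref{lem:J} and \eqref{eq:1d}, or $|J_m(x)|\le(x/2)^{|m|}/|m|!$ when $|n_j|\ge C_0s$ or $s\le1$. This gives
$$\|B(s)\|_q\lesssim(1+s)^{-\frac13-d\gamma_q}L_q^d\qquad(0\le s\le t).$$
By Minkowski's inequality and $d\gamma_q\le2$,
$$\|R_1\|_q\lesssim t^{-d\gamma_q}L_q^d\int_0^\infty(1+s)^{-4/3}ds,\qquad
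\|R_2\|_q\lesssim t^{\frac12-\frac16}\,t^{-\frac13-d\gamma_q}L_q^d .$$
Together with \eqref{eq:outside}, we obtain
\begin{equation}\label{eq:Kq}
\|e^{-itH}\|_{\ell^1\to\ell^q}=\|K(t)\|_q\lesssim t^{-d\gamma_q}L_q^d,\qquad1\le q\le\infty .
\end{equation}

Every point $(\frac1r,\frac1q)$ with $r\le q$ and $\frac1r+\frac1q\ge1$ lies on a segment from $(\frac12,\frac12)$ to some $(1,\frac1{q_1})$. The function $\gamma$ is affine along this segment and vanishes at $(\frac12,\frac12)$. The segment with $q_1=4$ consists of exceptional pairs. Riesz--Thorin interpolation between \eqref{eq:Kq} and unitarity thus gives the upper bound in $(ii)$ at these points. The other points follow from
\begin{equation}\label{eq:dual}
\|e^{-itH}\|_{\ell^r\to\ell^q}=\|e^{-itH}\|_{\ell^{q'}\to\ell^{r'}},\qquad\gamma(r,q)=\gamma(q',r').
\end{equation}

\subsection{Lower bounds for the operator norms}
We may assume that $t$ is large. We claim that $\|K(t)\|_q\gtrsim t^{-d(\frac12-\frac1q)}$. For $q\ge2$ this follows from $\|K(t)\|_2=1$, \eqref{eq:outside} and H\"older's inequality on $\{|n|\le C_0t\}$. For $q<2$, interpolate $\|K(t)\|_2=1$ between $\ell^q$ and $\ell^3$, and use $\|K(t)\|_3\lesssim t^{-d/6}$. Testing on $\delta_0$ and using \eqref{eq:dual}, we get
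$$\|e^{-itH}\|_{\ell^r\to\ell^q}\gtrsim t^{-d(\frac12-\frac1q)}+t^{-d(\frac1r-\frac12)}.$$

The remaining exponent comes from a wave packet. Assume that $a_N$ is the largest amplitude. Choosing each sign opposite to the preceding partial sum, we find $\varepsilon_j=\pm1$ with $|\sum_{j\le d}\varepsilon_ja_j|\le a_N$. Fix $\theta_N\in[-\frac\pi2,\frac\pi2]$ with $a_N\sin\theta_N=-\sum_{j\le d}\varepsilon_ja_j$. Let $\delta=ct^{-1/3}$ with $c>0$ small, and set $\theta_j=\varepsilon_j(\frac\pi2-\delta\xi_j)$ for $j\le d$ and $\xi\in[1,2]^d$. Then
$$\re\omega=a_N\cos\theta_N+\sum_{j\le d}a_j\sin(\delta\xi_j)\gtrsim\delta,\qquad\im\omega=O(\delta^2),$$
and therefore
\begin{equation}\label{eq:flat}
|\omega|=a_N\cos\theta_N+\delta\sum_{j\le d}a_j\xi_j+O(\delta^3).
\end{equation}
This holds even if $\cos\theta_N=0$, when the packet approaches a band crossing.

Let $f=\int\phi(\xi)\psi^+_{\theta(\xi)}\,d\xi$, where $0\le\phi\in C_c^\infty((1,2)^d)$ has integral one. All $\xi$-derivatives of $\omega$ are $O(\delta)$, so those of $\omega/|\omega|$ are $O(1)$. Integration by parts gives $|f(n)|\lesssim(1+\delta|n|)^{-d-1}$, and so $\|f\|_r\lesssim\delta^{-d/r}$. On the other hand, $e^{-itH}f=\int\phi\,e^{-it|\omega|}\psi^+_{\theta(\xi)}\,d\xi$. By \eqref{eq:flat}, its modulus is at least $\frac12$ whenever $\sigma(n)=0$ and $|\varepsilon_jn_j-a_jt|\le c/\delta$ for all $j\le d$. Hence
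$$\|e^{-itH}\|_{\ell^r\to\ell^q}\gtrsim\delta^{\frac dr-\frac dq}\sim t^{-\frac d3(\frac1r-\frac1q)},$$
which completes the proof of $(ii)$.

\subsection{High dimensions}
Let $d\ge7$. The upper bound in $(iii)$ follows from $(i)$ and $M\le t^{-d/3}$. For the lower bound, take $n=0$ and $h=1$ in \eqref{eq:parts}. Both $B(s,0)$ and its derivative are $O((1+s)^{-N/2})$, so all contributions from $s\ge t/2$ are $O(t^{-d/2})$. Dominated convergence on $[0,t/2]$ gives
$$\lim_{t\to\infty}t^2K(t,0)=-\int_0^\infty sB(s,0)\,ds .$$
The function $\zeta\mapsto B(|\zeta|,0)$ is integrable on $\R^2$, and it is the Fourier transform of the push-forward of $d\theta$ under $\omega:\T^N\to\R^2$. This measure thus has a continuous density $\varrho$, and the limit equals $-2\pi\varrho(0)$.

If $2\max a_j<\sum a_j$, there is a closed planar polygon with side lengths $a_j$ that is not contained in a line. It gives a zero of $\omega$ at which $\omega$ is a submersion. Hence $\{|\omega|\le\epsilon\}$ has measure $\gtrsim\epsilon^2$ for small $\epsilon$, and $\varrho(0)>0$. This proves $(iii)$. \qed

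\section{Flow localized near the Dirac points: Proof of Theorem \ref{thm:dirac}}\label{sec:dirac}

Conjugation by $(-1)^\sigma$ changes the sign of $H$, and complex conjugation reverses time. By \eqref{eq:spectral}, it is therefore enough to estimate the supremum over $n$ of the modulus of
$$K_\mu(t,n):=\frac12\int\eta\Big(\frac{|\omega|}\mu\Big)e^{-it|\omega|}\psi_\theta^+(n)\,d\theta,\qquad t>0 .$$
We write $\tau=\mu t$ and take $\mu_0\le\frac1{10}$.

\subsection{Preliminary wave-type estimate}
Freeze $\theta_3=0$. The zeros of $\omega$ are $\theta_*=\pm(\frac{2\pi}3,-\frac{2\pi}3)$, and the differential $A$ of $\omega$ is invertible at each of them. Substitute $\theta=\theta_*+\mu\xi$. The amplitude is then supported in a fixed annulus and has uniformly bounded derivatives. On that annulus, $|\omega|/\mu\to|A\xi|$ in $C^2$ as $\mu\to0$. The function $|A\xi|$ has a positive second derivative in every non-radial direction. A finite partition of unity and Lemma \ref{lem:vdc}, applied in one direction on each piece, give
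$$|K_\mu(t,n)|\lesssim\mu^2(1+\tau)^{-1/2}.$$
This is the upper bound in \eqref{eq:dirac} when $\mu^3t\le1$.

\subsection{Refined estimate}
Let $\mu^3t\ge1$, so that $\tau\ge t^{2/3}$. We must show that $|K_\mu|\lesssim\tau^{1/2}t^{-4/3}$. For $g\in C_c^\infty((\frac12,2))$ and a bounded function $f$ on $\R$, define
$$T_gf:=\int_\R\check g(x)f\Big(t+\frac x\mu\Big)dx,\qquad\check g(x)=\frac1{2\pi}\int g(y)e^{ixy}dy .$$
Then $T_g[e^{-iEs}]=g(E/\mu)e^{-iEt}$, and $T_g[f']=-i\mu T_{yg}f$ if $f'$ is bounded. Let $I=[\frac9{10}t,\frac{11}{10}t]$. The rapid decay of $\check g$ gives
\begin{equation}\label{eq:T}
|T_gf|\lesssim\sup_{s\in I}\frac{|f(s)|}{1+\mu|s-t|}+t^{-2}\sup_\R|f|,
\end{equation}
with a constant that depends on finitely many derivatives of $g$. From now on, $g(y)=y^{1/2}\eta(y)$. The required bound follows from the next two lemmas.

\begin{lemma}
We have $|K_\mu(t,n)|\lesssim\tau^{1/2}\big(|T_gB(\cdot,n)|+t^{-3/2}\big)$.
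\end{lemma}

\begin{proof}
For $\sigma\in\{0,1\}$ and $\lambda>0$, Bessel's integral can be written as
$$J_\sigma(s\lambda)=\frac{i^\sigma}\pi\int_{-\lambda}^\lambda\frac{(E/\lambda)^\sigma e^{-isE}}{\sqrt{\lambda^2-E^2}}\,dE .$$
With $\Lambda=\lambda/\mu$, it follows that
$$T_g[J_\sigma(\lambda\,\cdot)]=\frac{i^\sigma}\pi\int_0^\Lambda\frac{g(y)(y/\Lambda)^\sigma e^{-i\tau y}}{\sqrt{\Lambda^2-y^2}}\,dy .$$
This vanishes for $\Lambda\le\frac12$. For $\Lambda\ge3$, it is $O(\tau^{-3})=O(t^{-2})$ by integration by parts. For $\frac12\le\Lambda\le3$, put $G(y)=g(y)(y/\Lambda)^\sigma(\Lambda+y)^{-1/2}$ and substitute $y=\Lambda-x^2$. Stationary phase gives, uniformly in $\Lambda$,
$$T_g[J_\sigma(\lambda\,\cdot)]=\frac{i^\sigma e^{-i\tau\Lambda}}\pi\int_\R G(\Lambda-x^2)e^{i\tau x^2}dx
=\frac{i^\sigma e^{i\pi/4}}{\sqrt{2\pi\tau}}\,\eta(\Lambda)e^{-it\lambda}+O(\tau^{-3/2}).$$
Now apply $T_g$ to \eqref{eq:B}. The set $\{|\omega|\le3\mu\}$ has measure $O(\mu^2)$, so
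$$T_gB=\frac{2i^\sigma e^{i\pi/4}}{\sqrt{2\pi\tau}}K_\mu+O\big(\mu^2\tau^{-3/2}+t^{-2}\big).$$
The error is $O(t^{-3/2})$.
\end{proof}

\begin{lemma}
We have $|T_gB(\cdot,n)|\lesssim t^{-4/3}$.
\end{lemma}

\begin{proof}
Bessel functions of integer order and all their derivatives are bounded by one on $\R$. The last term of \eqref{eq:T} will therefore always be $O(t^{-2})$.

Suppose that $|n_j|\ge\frac32t$ for some $j$. Lemma \ref{lem:vdc} with $k=1$ gives $|J_{n_j}|\lesssim t^{-1}$ on $I$. Hence $|B|\lesssim t^{-5/3}$ on $I$, and \eqref{eq:T} applies.

Otherwise all $|n_j|\le\frac32t$. Two of the $n_j$ have the same sign, and the sum of their moduli is at most $\frac32t+1$. After relabeling, $|n_3|\le\frac45t$. Write $B=PY$ with $P=J_{n_1}J_{n_2}$ and $Y=J_{n_3}$. On $I$, Lemma \ref{lem:J} gives
$$|P|\lesssim t^{-2/3},\qquad|P'|\lesssim t^{-5/6},\qquad|Y|+|Y'|\lesssim t^{-1/2}.$$
Let $\beta^2=1-n_3^2/t^2\ge\frac9{25}$. By Bessel's equation, for $s\in I$,
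$$|Y''+\beta^2Y|=\big|n_3^2(s^{-2}-t^{-2})Y-s^{-1}Y'\big|\lesssim t^{-3/2}(1+|s-t|).$$
The function $\tilde g=g/(\beta^2-\mu^2y^2)$ has uniformly bounded derivatives, and $T_gB=T_{\tilde g}(B''+\beta^2B)$. Moreover,
$$B''+\beta^2B=(P'Y)'+P'Y'+P(Y''+\beta^2Y).$$
By \eqref{eq:T} and $\mu\ge t^{-1/3}$, we conclude that
\begin{align*}
|T_gB|&\le\mu|T_{y\tilde g}(P'Y)|+|T_{\tilde g}(P'Y')|+\big|T_{\tilde g}\big(P(Y''+\beta^2Y)\big)\big|\\
&\lesssim t^{-4/3}+\mu^{-1}t^{-13/6}\lesssim t^{-4/3}.\qedhere
\end{align*}
\end{proof}

\subsection{The lower bound}\label{sec:diraclower}
Choose $\theta^0=(\frac\pi2,\theta_2^0,\theta_3^0)$ with $e^{i\theta_2^0}+e^{i\theta_3^0}=\mu-i$, so that $\omega(\theta^0)=\mu$. Let $\theta=\theta^0+(\xi_1,\xi_2,0)$. Up to unimodular factors, the numbers $2K_\mu(t,n)$ with $\sigma(n)=0$ are the Fourier coefficients of $m(\xi)=\eta(|\omega|/\mu)e^{-it|\omega|}$ on $\T^2$.

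For small $c>0$, consider the box
$$|\xi_1|\le\delta_1:=c\min\{\mu,t^{-1/3}\},\qquad|\xi_2|\le\delta_2:=c\min\{\mu,(\mu/t)^{1/2}\},$$
and put $l(\xi)=\mu-\xi_1-\xi_2\sin\theta_2^0$. On this box,
$$\re\omega=l(\xi)+O(|\xi_1|^3+\xi_2^2)\ge\frac\mu2,\qquad\im\omega=O(\xi_1^2+|\xi_2|).$$
Hence $|\omega|=l(\xi)+O(|\xi_1|^3+\xi_2^2/\mu)$, and $m(\xi)e^{itl(\xi)}=\eta(1)+O(c)$.

Fix a nonzero $0\le\phi\in C_c^\infty((-1,1)^2)$, and let $\Phi(\xi)=\phi(\xi_1/\delta_1,\xi_2/\delta_2)e^{-itl(\xi)}$. Since $\hat\phi$ is a Schwartz function, the Fourier coefficients of $\Phi$ have $\ell^1$ norm $O(1)$. By Parseval's identity,
$$\delta_1\delta_2\lesssim\Big|\int m\overline\Phi\,d\xi\Big|\lesssim\sup_n|K_\mu(t,n)| .$$
The left side is comparable to the right side of \eqref{eq:dirac}, which proves the theorem. \qed

The same argument applies to $m=\chi e^{-it|\omega|}$, where $\chi$ is any smooth cut-off equal to one near a Dirac point. Fix $\mu$ so small that $\chi=1$ on the box or on its image under $\theta\mapsto-\theta$. This gives the lower bound $(1+|t|)^{-5/6}$ for the operator in the Dirac case of \cite[Theorem 2.3]{HTY}.

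\section{Nonlinear application: Proof of Theorem \ref{thm:nls}}\label{sec:nls}

\subsection{Scattering above the critical power}
For $p>1+\sqrt3$, both $\frac{2(p-1)}3$ and $\frac{2p}{p+1}$ exceed $\max\{1,\frac2{p-1}\}$, so $r$ exists. The conditions on $r$ say exactly that
$$2p\gamma(r,pr)=\min\Big\{\frac{2(p-1)}{3r},\ p-\frac2r,\ \frac{2p}r-p\Big\}>1,$$
so $\nu$ exists as well. Note that $r<2$ and $\nu<1<p\nu$.

Theorem \ref{thm:main} gives $\|e^{-itH}\|_{\ell^r\to\ell^{pr}}\lesssim(1+|t|)^{-\nu}$; for $|t|\le3$ we use that $H$ is bounded on $\ell^r$. For $u\in C(\R;\ell^{pr})$, let $\|u\|_X=\sup_t(1+|t|)^\nu\|u(t)\|_{pr}$ and
$$\Gamma u(t)=e^{-itH}u_0-i\int_0^te^{-i(t-s)H}F(s,\cdot,u(s))\,ds .$$
By \eqref{eq:F}, H\"older's inequality and
$$\int_0^{|t|}(1+|t|-s)^{-\nu}(1+s)^{-p\nu}ds\lesssim(1+|t|)^{-\nu},$$
we have
$$\|\Gamma u\|_X\lesssim\|u_0\|_r+\|u\|_X^p,\qquad\|\Gamma u-\Gamma v\|_X\lesssim(\|u\|_X+\|v\|_X)^{p-1}\|u-v\|_X .$$
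For small data, $\Gamma$ thus has a fixed point with $\|u\|_X\lesssim\|u_0\|_r$. It satisfies
$$\|F(s,\cdot,u(s))\|_2\le\|F(s,\cdot,u(s))\|_r\lesssim(1+|s|)^{-p\nu}\|u_0\|_r^p .$$
Hence $u$ is the $\ell^2$ solution, and $u_\pm=u_0-i\int_0^{\pm\infty}e^{isH}F\,ds$ has the stated property. This proves $(i)$.

\subsection{Blow-up below the critical power}
Put $\Psi(t,n)=e^{-it}i^{\,n_1-n_2}$, and suppose that the solution with $u_0=\epsilon f$ exists for all $t\ge0$. Constants below may depend on $f$ but not on $\epsilon$. If $\Phi\in C^1([0,\infty);\ell^2)$ vanishes for large $t$, then integrating $\frac d{dt}\langle u,\Phi\rangle$ gives
\begin{equation}\label{eq:weak}
i\int_0^\infty\langle\Psi|u|^p,\Phi\rangle\,dt=\epsilon\langle f,\Phi(0)\rangle+\int_0^\infty\langle u,(\partial_t+iH)\Phi\rangle\,dt .
\end{equation}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals one on $[0,1]$ and vanishes on $[2,\infty)$.

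\begin{lemma}\label{lem:apriori}
For $L\ge1$,
$$S(L):=\int_0^L\sum_{|n|\le L}|u|^p\,dt\lesssim\epsilon+L^{2-\frac3{p-1}} .$$
\end{lemma}

\begin{proof}
For $x\in\R^2$, define
$$w=\Big(1+\frac{(x_1+t)^2+(x_2-t)^2}{L^2}\Big)^{-2},\qquad g=\chi\Big(\frac t{L^3}\Big)^{p'}w,\qquad
\mathcal E=L^{-3}\chi\Big(\frac t{L^3}\Big)^{p'-1}w .$$
Let $D=\partial_1-\partial_2$, $Q=\partial_1^2-\partial_2^2$ and $G_\varsigma=g+\frac{i\varsigma}4Qg$ for $\varsigma=\pm1$. We take
$$\Phi(t,n)=\Psi(t,n)\,G_\varsigma(t,x),\qquad\varsigma=(-1)^{\sigma(n)},\quad x=(n_1,n_2).$$
We have $|\partial_x^\alpha g|\lesssim L^{-|\alpha|}g$, and $g$ changes by a bounded factor over unit distances in $x$. Taylor's formula therefore gives
\begin{align*}
\Psi^{-1}H\Phi&=G_{-\varsigma}(x)+i\varsigma\big(G_{-\varsigma}(x+\varsigma e_1)-G_{-\varsigma}(x+\varsigma e_2)\big)\\
&=G_{-\varsigma}+iDg+\tfrac{i\varsigma}2Qg+O(\mathcal E)=G_\varsigma+iDg+O(\mathcal E).
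\end{align*}
Since $\partial_tw=Dw$, we also have $\Psi^{-1}\partial_t\Phi=-iG_\varsigma+Dg+O(\mathcal E)$. Thus $|(\partial_t+iH)\Phi|\lesssim\mathcal E$.

The quantity $Z=\int_0^\infty\sum_n|u|^pg\,dt$ is finite, and it is the real part of $\int_0^\infty\langle\Psi|u|^p,\Phi\rangle dt$. Moreover, $\int_0^{2L^3}\sum_nw\,dt\lesssim L^5$. By \eqref{eq:weak} and H\"older's inequality,
$$Z\lesssim\epsilon+L^{-3}L^{5/p'}Z^{1/p}.$$
Young's inequality gives $Z\lesssim\epsilon+L^{5-3p'}$. Finally, $5-3p'=2-\frac3{p-1}$, and $g\gtrsim1$ when $t,|n|\le L$.
\end{proof}

We next test against a free wave. Freeze $\theta_3=0$. The functions $\theta\mapsto\langle f,\psi_\theta^\pm\rangle$ are continuous where $\omega\ne0$. Their sum and difference determine the Fourier transforms of $f$ on the two sublattices, so one of them is nonzero on an open set. By Remark \ref{rem:hessian}, the Hessian of $|\omega|$ is non-degenerate off three curves. We can thus choose a sign and a smooth $\phi$, supported away from these curves and from the Dirac points, such that
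$$v(t):=\int_{\T^2}\phi(\theta)e^{\mp it|\omega|}\psi_\theta^\pm\,d\theta\qquad\text{satisfies}\qquad\langle f,v(0)\rangle=1 .$$
Then $(\partial_t+iH)v=0$. By stationary and non-stationary phase,
\begin{equation}\label{eq:v}
|v(t,n)|\lesssim\frac1{1+t}\Big(1+\frac{|n|}{1+t}\Big)^{-10}.
\end{equation}
Taking $\Phi=\chi(t/T)v$ in \eqref{eq:weak}, we obtain
$$\epsilon\le\int_0^\infty\sum_n|u|^p|v|\,dt+\frac CT\int_T^{2T}\sum_n|u||v|\,dt .$$
Split the last term according to $L_{k-1}\le\max\{t,|n|\}\le L_k$, where $L_k=2^kT$. By \eqref{eq:v} and H\"older's inequality, it is at most a constant times
$$\sum_{k\ge1}2^{-10k}T^{-2}L_k^{3/p'}S(L_k)^{1/p}=\sum_{k\ge1}2^{-8k}\big(L_k^{p-3}S(L_k)\big)^{1/p}.$$
By Lemma \ref{lem:apriori}, $L^{p-3}S(L)\lesssim\epsilon L^{p-3}+L^{p-1-\frac3{p-1}}$. This tends to zero as $L\to\infty$, because $(p-1)^2<3$. Letting $T\to\infty$, we find
\begin{equation}\label{eq:contradiction}
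\epsilon\le\int_0^\infty\sum_n|u|^p|v|\,dt .
\end{equation}

It remains to show that the right side is $o(\epsilon)$ as $\epsilon\to0$. Since $\frac d{dt}\|u\|_2^2\lesssim\|u\|_2^{p+1}$, we have $\|u(t)\|_2\lesssim\epsilon$ for $t\le T_0:=c\epsilon^{1-p}$, if $c>0$ is small. Define $m>2$ by $m'=\max\{1,2/p\}$. Then $\|v(t)\|_m\to0$ as $t\to\infty$ by \eqref{eq:v}, and hence
$$\int_0^{T_0}\sum_n|u|^p|v|\,dt\le\int_0^{T_0}\|u\|_2^p\|v\|_m\,dt=\epsilon^p\,o(T_0)=o(\epsilon).$$
For later times we use $|v|\lesssim1/\max\{t,|n|\}$ and Lemma \ref{lem:apriori}:
$$\int_{T_0}^\infty\sum_n|u|^p|v|\,dt\lesssim\sum_{k\ge1}\frac{S(2^kT_0)}{2^kT_0}\lesssim\frac\epsilon{T_0}+T_0^{\frac{p-4}{p-1}}\lesssim\epsilon^p+\epsilon^{4-p}=o(\epsilon).$$
This contradicts \eqref{eq:contradiction} for small $\epsilon$, and $(ii)$ follows. \qed

\appendix

\section{Review of one-dimensional estimates}\label{sec:app}

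\begin{lemma}[van der Corput; {\cite[Chapter VIII]{St}}]\label{lem:vdc}
Let $\phi$ be real and smooth with $|\phi^{(k)}|\ge\lambda>0$ on a bounded interval. If $k=1$, assume also that $\phi'$ is monotone. Then, for every $C^1$ function $a$ on that interval,
$$\Big|\int e^{i\phi}a\Big|\le C_k\lambda^{-1/k}\big(\|a\|_{L^\infty}+\|a'\|_{L^1}\big).$$
\end{lemma}

The following bounds are classical. We include a proof for completeness.

\begin{lemma}\label{lem:J}
Let $m\in\Z$, $x\ge x_0>0$ and $\beta=(|1-|m|/x|+x^{-2/3})^{1/2}$. With constants depending only on $x_0$,
$$|J_m(x)|\lesssim(x\beta)^{-1/2},\qquad|J_m'(x)|\lesssim\beta(x\beta)^{-1/2}.$$
\end{lemma}

\begin{proof}
We may take $m\ge0$. For $l=0,1$,
$$J_m^{(l)}(x)=\frac1\pi\re\int_0^\pi(i\sin\alpha)^le^{i\phi(\alpha)}d\alpha,\qquad\phi(\alpha)=x\sin\alpha-m\alpha .$$
On $[0,\pi]$, the function $\phi'/x=(1-m/x)-(1-\cos\alpha)$ is monotone, and $\alpha^2/5\le1-\cos\alpha\le\alpha^2/2$. Since $x\beta^3\ge1$, we have $(x\beta^2)^{-1}\le(x\beta)^{-1/2}$. Split the integral at $\alpha_-=\min\{\beta/2,2\}$ and $\alpha_+=\min\{4\beta,2\}$.

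Consider $[0,\alpha_-]$. If $|1-m/x|\le x^{-2/3}$, then $x\beta^3\sim1$ and the trivial bound $\beta^{l+1}$ suffices. Otherwise $|\phi'|\ge\frac38x\beta^2$, and Lemma \ref{lem:vdc} gives $O(\beta^l/(x\beta^2))$.

On $[\alpha_-,\alpha_+]$, if this interval is not a point, $|\phi''|\gtrsim x\beta$. Its contribution is $O(\beta^l(x\beta)^{-1/2})$.

On $[\alpha_+,\pi]$ we have $|\phi'|\gtrsim x(\alpha^2+\beta^2)$. For $\alpha\ge4\beta$ this follows from $1-\cos\alpha\ge\alpha^2/5$, and for $\alpha\ge2$ from $|\phi'|\ge m+\frac25x$. Applying Lemma \ref{lem:vdc} on dyadic intervals and summing gives $O(\beta^l/(x\beta^2))$.
\end{proof}

\end{document}
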